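\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate, amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Locally cyclic extensions and split embedding problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the D\`ebes--Deschamps conjecture on split embedding problems implies both the Beckmann--Black conjecture and Birch's conjecture on tame realisations. Together with Schinzel's hypothesis, it yields locally cyclic realisations of all finite groups over all number fields. We also reduce Birch's conjecture to groups with abelian solvable radical, and show that it implies locally cyclic realisations over cyclotomic fields.
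\end{abstract}

\section{Introduction and main results}

A Galois extension of number fields is \textit{locally cyclic} when all of its decomposition groups are cyclic. Such extensions are used to solve embedding problems, to obtain weak approximation on norm-one tori, and to construct intersective polynomials. Kim and K\"onig \cite[Question 2]{KK} ask whether every finite group $G$ has infinitely many linearly disjoint locally cyclic realisations over every number field. For solvable groups this follows from Shafarevich's method. The first nonsolvable examples appear in \cite{KK}, and Arias-de-Reyna and K\"onig \cite{AK} realise all the groups $\GL_2(p)$ over $\Q$.

A positive answer would solve the inverse Galois problem, so one wants to know how much the local conditions add to that problem. The same can be asked about two older conjectures. Birch's conjecture \cite{Bir} says that every finite group has a tamely ramified realisation over $\Q$. The Beckmann--Black conjecture says that every Galois extension of a field $k$ is a specialisation of a regular Galois extension of $k(t)$ with the same group. We will derive both from a conjecture in which no local condition appears.

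Recall that a finite \textit{embedding problem} for a profinite group $\Pi$ is a pair of epimorphisms $\varphi:\Pi\to C$ and $\pi:E\to C$, with $E$ finite. A \textit{weak solution} is a homomorphism $\psi:\Pi\to E$ with $\pi\psi=\varphi$, and it is \textit{proper} if it is surjective. The problem is \textit{split} if $\pi$ has a section. We say that $\Pi$ has the \textit{split embedding property} if all of its finite split embedding problems have proper solutions. A field $K$ has this property if its absolute Galois group $G_K$ does. The conjecture of D\`ebes and Deschamps (\cite{DD}, cf.~\cite[\S 7]{BSF}) predicts that every Hilbertian field has it. This includes number fields, and $k(t)$ for any field $k$.

\begin{thm}\label{thm:BB}
Let $k$ be a field such that $k(t)$ has the split embedding property. Let $G$ be a finite group and $\theta:G_k\to G$ a homomorphism. Then there is a $k$-regular Galois extension of $k(t)$ with group $G$ which is unramified at $t=0$ and specialises there to $\theta$, up to conjugacy. In particular, the D\`ebes--Deschamps conjecture implies the Beckmann--Black conjecture.
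\end{thm}

A \textit{Z-group} is a finite group all of whose Sylow subgroups are cyclic.

\begin{thm}\label{thm:tame}
Let $k$ be a number field with the split embedding property, $S$ a finite set of places of $k$, and $G$ a finite group. Then $k$ has infinitely many pairwise linearly disjoint tame $G$-extensions in which all places of $S$ split completely and all decomposition groups are Z-groups. These extensions are locally cyclic if $\mu_\ell\subset k$ for every prime $\ell$ dividing $|G|$.
\end{thm}

The roots of unity can be traded for a classical conjecture on primes.

\begin{thm}\label{thm:cyclic}
Assume the D\`ebes--Deschamps conjecture and Schinzel's hypothesis H. Then every finite group is the Galois group of infinitely many pairwise linearly disjoint, tame, locally cyclic extensions of any number field.
\end{thm}

Our last theorem shows that tame realisations of a restricted class of groups already give nearly locally cyclic realisations of all groups.

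\begin{thm}\label{thm:equiv}
For a number field $k$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every finite group with abelian solvable radical has a tame realisation over $k$.
\item Every finite group has a tame realisation over $k$.
\item Every finite group has infinitely many pairwise linearly disjoint tame realisations over $k$ in which all decomposition groups are Z-groups.
\end{enumerate}
If these hold, every finite group $G$ has infinitely many pairwise linearly disjoint locally cyclic realisations over $k(\mu_{|G|})$.
\end{thm}

In fact, we will show that one explicit embedding problem with abelian kernel controls any given embedding problem with solvable kernel, see Theorem \ref{thm:solv}. We will also see that, away from the primes dividing $|G|$, the conditions on decomposition groups follow from the inverse Galois problem alone (Corollary \ref{cor:IGP}). We stress that these results are implications between open problems. We do not prove any of the conjectures above, and we realise no new group unconditionally.

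The Beckmann--Black conjecture is known over ample fields \cite{CT, MB}, and it implies the regular inverse Galois problem \cite{Deb}. To our knowledge, neither it nor Birch's conjecture was known to follow from the D\`ebes--Deschamps conjecture. Split embedding problems have been solved with prescribed split places when the kernel is abelian \cite{Leg}, and over global fields when it is nilpotent \cite{FL}. Theorem \ref{thm:approx} shows that over a number field such conditions can be imposed for arbitrary kernels, once all split problems are solvable.

Our method is to enlarge the group until every solution is forced to behave well locally. The model is Serre's observation, recorded in \cite{KM}, that the inverse Galois problem implies its totally real version. Fried and Kopeliovich \cite{FK} use Frattini covers in a similar way to constrain branch points. Lemma \ref{lem:frame} is a variant of results of Herfort and Ribes \cite{HR89} and of Pop \cite{Pop} on prosolvable subgroups of free products. Theorem \ref{thm:solv} is in the tradition of Neukirch \cite{Neu} and rests on a recent theorem of Demeio \cite{Dem}, which is needed only for the implication (i)$\Rightarrow$(ii).

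Section \ref{sec:covers} constructs the two group extensions that we need, and Section \ref{sec:local} relates them to decomposition groups. In Section \ref{sec:construction} we prescribe the behaviour at finitely many places, then control the remaining places, and then specialise. This proves Theorems \ref{thm:BB}--\ref{thm:cyclic}. Finally, Section \ref{sec:kernel} passes from abelian to solvable kernels and proves Theorem \ref{thm:equiv}.

\section{Two covers of a finite group}\label{sec:covers}

Throughout, subgroups of profinite groups are closed and homomorphisms are continuous.

\subsection{The cover coming from a free product}

Let $\beta:Q\to C$ be a homomorphism from a profinite group to a finite group. A \textit{frame} in $Q$ is a tuple $(D,W,x,y)$, with $W\trianglelefteq D\le Q$ and $x,y\in D$, such that for some prime $\ell$:
\begin{enumerate}[(F1)]
\item $H=\langle x,y\rangle$ is a pro-$\ell$ group, and $X=\langle x\rangle$ is normal in $H$;
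\item $W$ has order prime to $\ell$, and $WX$ is normal in $D$;
\item $\beta(H)$ has no cyclic subgroup of index at most $2$.
\end{enumerate}
Note that $\beta(H)$ determines $\ell$. Homomorphisms compatible with the maps to $C$ send frames to frames.

Let $F$ be a free profinite group of finite rank, and let $P=F\amalg C$ be the free profinite product. Let $\beta:P\to C$ be the identity on $C$ and trivial on $F$. The kernel of the analogous map of discrete groups is free and of finite index, so $\ker\beta$ is a free profinite group. We will use the following result (\cite[Theorems 1 and 2]{HR85}).

\begin{thm}[Herfort--Ribes]\label{thm:HR}
Every finite subgroup of $P$ is conjugate to a subgroup of $C$, and $C\cap gCg^{-1}=1$ for all $g\in P\setminus C$.
\end{thm}

Thus the normaliser of a nontrivial subgroup of $C$ lies in $C$. In particular, nontrivial torsion elements of $P$ have finite centralisers.

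\begin{lem}\label{lem:frame}
If $(D,W,x,y)$ is a frame in $P$, then $D$ is conjugate to a subgroup of $C$.
\end{lem}

\begin{proof}
The group $H_0=H\cap\ker\beta$ is a pro-$\ell$ subgroup of a free profinite group, hence free pro-$\ell$. It is solvable by (F1), so it is trivial or isomorphic to $\Z_\ell$.

Suppose that $H_0\cong\Z_\ell$, and let $Z$ be its centraliser in $H$. Then $H/Z$ is a finite $\ell$-subgroup of $\Z_\ell^\times$, so it has order at most $2$. The group $Z$ is torsion-free, since its elements have infinite centralisers. Its centre is open, so by Schur's theorem its commutator subgroup is finite, and therefore trivial. Hence $Z$ is a torsion-free abelian pro-$\ell$ group with an open subgroup $\Z_\ell$, which gives $Z\cong\Z_\ell$. This contradicts (F3).

So $H\cong\beta(H)$ is finite, and after conjugating we may assume $H\le C$. By (F3), $H$ is neither cyclic nor generalised quaternion, so it contains a subgroup $A\cong(\Z/\ell)^2$. A finite group of order prime to $\ell$ on which $A$ acts is generated by the centralisers of the nontrivial elements of $A$ \cite[Theorem 6.2.4]{Gor}. Moreover, fixed points of coprime actions lift from quotients. Applying these facts to the finite $A$-equivariant quotients of $W$, we see that $W$ is generated by the groups $C_W(a)$ with $1\ne a\in A$. These all lie in $C$, so $WX\le C$. Finally, $X\neq1$ because $H$ is not cyclic. As $D$ normalises $WX$, we get $D\le C$.
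\end{proof}

\begin{prop}\label{prop:force}
Let $\pi:E\to C$ be an epimorphism of finite groups with a section $s$. There are a finite group $\Gamma$ and an epimorphism $\alpha:\Gamma\to E$ with the following properties.
\begin{enumerate}[(a)]
\item The map $\pi\alpha:\Gamma\to C$ has a section.
\item If $D\le\Gamma$ has order at most $2$, or belongs to a frame $(D,W,x,y)$ for $\pi\alpha$, then $\alpha(D)\le\nu s(C)\nu^{-1}$ for some $\nu\in\ker\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $F$ with an epimorphism onto $\ker\pi$. Together with $s$, this defines an epimorphism $\alpha:P\to E$ with $\pi\alpha=\beta$. For every open normal subgroup $U$ of $P$ contained in $\ker\alpha$, the group $P/U$ satisfies (a).

Let $\mathcal{B}_U$ be the set of frames in $P/U$ for which $\alpha(D)$ lies in no conjugate of $s(C)$. These finite sets form an inverse system. An element of the inverse limit would be a frame in $P$ contradicting Lemma \ref{lem:frame}. Hence $\mathcal{B}_U$ is empty for all sufficiently small $U$.

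The same argument applies to the sets of elements $d\in P/U$ such that $d^2=1$ and $\alpha(d)$ lies in no conjugate of $s(C)$, using Theorem \ref{thm:HR}. Take $\Gamma=P/U$ with $U$ small enough for both. The conjugating element can be chosen in $\ker\pi$, because $E=(\ker\pi)\,s(C)$.
\end{proof}

\subsection{The cover coming from the relation module}\label{subsec:relation}

Let $G$ be a finite group. Fix a presentation $G=F/R$, with $F$ free profinite of finite rank. For $n\ge1$, put
\[
\Gamma_n(G)=F/[R,R]R^n .
\]
This is a finite extension of $G$ by the free $\Z/n$-module $R^{ab}/n$. We often write just $\Gamma_n$. For $D\le G$, we denote by $F_D$ the preimage of $D$ in $F$, which is again a free profinite group.

\begin{lem}\label{lem:relation}
\begin{enumerate}[(a)]
\item If $\ell$ is a prime dividing $n$, then every metacyclic $\ell$-subgroup of $\Gamma_n$ has cyclic image in $G$.
\item If $x\in\Gamma_n$ satisfies $x^b=1$, and $bm$ divides $n$, then $x$ has trivial image in $\Gamma_m$.
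\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be any prime, and let $H\le\Gamma_n$ be an $\ell$-subgroup with image $D\neq1$ in $G$. Let $d$ be the minimal number of generators of $D$. Write $D=\mathcal{F}/\mathcal{R}$, with $\mathcal{F}$ free pro-$\ell$ of rank $d$, so that $\mathcal{R}$ lies in the Frattini subgroup of $\mathcal{F}$. Lifting $F_D\to D$ to $\mathcal{F}$ yields a homomorphism
\[
H\longrightarrow \mathcal{Q}:=\mathcal{F}/[\mathcal{R},\mathcal{R}]\mathcal{R}^n
\]
compatible with the maps to $D$. It is surjective, by the Frattini property.

If $\ell\mid n$ and $d\ge2$, then by Schreier's formula $\mathcal{Q}$ has an abelian subgroup of rank $1+|D|(d-1)>2$. So $H$ is not metacyclic, which proves (a).

If $d=1$, then $\mathcal{Q}$ is cyclic of order $|D|\ell^{v_\ell(n)}$, which does not divide $n$. Applying this to the Sylow subgroups of $\langle x\rangle$, we see that the element $x$ in (b) has trivial image in $G$. It therefore lies in the $b$-torsion of $R^{ab}/n$, which consists of multiples of $m$.
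\end{proof}

The next lemma will be needed only in Section \ref{sec:kernel}.

\begin{lem}\label{lem:retract}
Let $D\le G$ be a Z-group. There are a subgroup $\tilde D\le F_D$ and a retraction $r:F_D\to\tilde D$, compatible with the maps to $D$, such that $K=\tilde D\cap R$ is procyclic and $R^{ab}=K\oplus J$, where $J=\ker(R^{ab}\to K)$ is a projective $\hat{\Z}[D]$-module.
\end{lem}

\begin{proof}
Being a Z-group, $D$ is a semidirect product $A\rtimes B$ of cyclic groups of coprime orders. Put $\tilde A=\prod_{\ell\mid |A|}\Z_\ell$, and define $\tilde B$ likewise. The action of $B$ on $A$ lifts to an action on $\tilde A$ by roots of unity. This gives a group $\tilde D=\tilde A\rtimes\tilde B$ mapping onto $D$ with procyclic kernel. Its nontrivial Sylow subgroups are isomorphic to $\Z_\ell$, so it is projective.

There are thus homomorphisms $i:\tilde D\to F_D$ and $r:F_D\to\tilde D$ compatible with the maps to $D$. The image of $ri$ maps onto $D$, so it contains a Sylow $\ell$-subgroup of $\tilde D$ for every $\ell$. Hence $ri$ is surjective, and so is an automorphism of the finitely generated group $\tilde D$. Replacing $r$ by $(ri)^{-1}r$, we obtain the retraction and the decomposition of $R^{ab}$.

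It remains to check that $J\otimes\Z_\ell$ is free over $\Z_\ell[T]$, for each nontrivial Sylow $\ell$-subgroup $T$ of $D$. The maximal pro-$\ell$ quotient of $F_T$ is free, and $r$ retracts it onto a copy of $\Z_\ell$. So it has a basis $x_0,\dots,x_h$ in which $x_0$ generates this retract and $x_1,\dots,x_h$ are killed by $r$. By Schreier's theorem, $R^{ab}\otimes\Z_\ell$ has a basis consisting of $x_0^{|T|}$ and the elements $x_0^jx_ix_0^{-j}$, with $i\ge1$ and $0\le j<|T|$. The latter form a basis of $J\otimes\Z_\ell$, which $T$ permutes freely.
\end{proof}

\section{Decomposition groups}\label{sec:local}

Say that a profinite group $\Delta$ is \textit{of local type} if either $|\Delta|\le2$, or there are a prime $\ell$ and subgroups $W\trianglelefteq\Delta$ and $X\trianglelefteq H\le\Delta$ such that $X\cong H/X\cong\Z_\ell$, the order of $W$ is prime to $\ell$, and $WX\trianglelefteq\Delta$.

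\begin{lem}\label{lem:localtype}
Let $K$ be a complete discretely valued field with residue field $\kappa$. If $G_\kappa$ contains $\Z_\ell$ for some prime $\ell\neq\operatorname{char}\kappa$, then $G_K$ is of local type. In particular, every decomposition group in the absolute Galois group of a number field is of local type.
\end{lem}

\begin{proof}
Let $W\le I$ be the wild inertia group and the inertia group. Then $G_K/I=G_\kappa$, and $I/W$ is the product of the groups $\Z_{\ell'}$ for $\ell'\neq\operatorname{char}\kappa$. Let $H$ be a Sylow $\ell$-subgroup of the preimage of $\Z_\ell\le G_\kappa$, and put $X=H\cap I$. Then $X\cong H/X\cong\Z_\ell$. The group $WX$ is the preimage of the $\ell$-part of $I/W$, so it is normal in $G_K$.
\end{proof}

\begin{prop}\label{prop:sylow}
Let $k$ be a number field, and let $n$ be a multiple of $|G|$. Let $L/k$ be a $G$-extension such that $G_k\to G$ lifts to $\Gamma_n(G)$. Let $I\le D$ be the inertia and decomposition groups of $L/k$ at a finite place $v$, with residue field $\mathbb{F}_q$ of characteristic $p$.
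\begin{enumerate}[(a)]
\item For every $\ell\neq p$, the Sylow $\ell$-subgroups of $D$ are cyclic.
\item If $v$ is tame in $L$, then $D$ is a Z-group.
\item If $v$ is tame in $L$, and $q\equiv1\pmod\ell$ for every prime $\ell$ dividing $|I|$, then $D$ is cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D'$ be the image of $G_{k_v}$ in $\Gamma_n$. For $\ell\ne p$, a Sylow $\ell$-subgroup of $D'$ embeds in the tame quotient of $D'$, so it is metacyclic. It maps onto a Sylow $\ell$-subgroup of $D$, and (a) follows from Lemma \ref{lem:relation}(a). In the tame case a Sylow $p$-subgroup of $D$ embeds in the cyclic group $D/I$, which gives (b).

For (c), let $I_\ell\neq1$ be a Sylow subgroup of the cyclic group $I$. Frobenius acts on $I_\ell$ by $q\equiv1\pmod\ell$, so $D$ acts on $I_\ell$ through an $\ell$-group. A Sylow $\ell$-subgroup of $D$ is cyclic and contains $I_\ell$, so this action is trivial. Thus $I$ is central and $D$ is abelian. An abelian Z-group is cyclic.
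\end{proof}

\begin{rem}\label{rem:disjoint}
Suppose that for every $r$ the group $G^r$ has a realisation over $k$ with a certain property, which passes to Galois subextensions. Then $G$ has infinitely many pairwise linearly disjoint realisations with that property, all linearly disjoint from any given finite Galois extension of $k$. Indeed, a finite Galois extension $L_0/k$ has only finitely many subfields. So for large $r$, one of $r$ linearly disjoint $G$-extensions meets $L_0$ only in $k$, and we can proceed inductively.
\end{rem}

Realising the groups $\Gamma_n(G^r)$, with $n=|G|^r$, we obtain the following consequence.

\begin{cor}\label{cor:IGP}
Assume that every finite group is a Galois group over the number field $k$. Then every finite group $G$ has infinitely many pairwise linearly disjoint realisations over $k$ whose decomposition groups at all places not dividing $|G|$ are Z-groups. These decomposition groups are cyclic if $\mu_\ell\subset k$ for every prime $\ell$ dividing $|G|$.
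\end{cor}

\begin{rem}
No cover of $G$ can force the conclusion of Proposition \ref{prop:sylow}(c) without a condition on $q$. The group $\Z_3\rtimes\Z_2$, where a generator of $\Z_2$ acts by inversion, is projective. Hence, if $S_3\le G$, a tame $S_3$-extension of $\Q_q$ lifts to any given finite cover of $G$ once $q+1$ is divisible by a high enough power of $3$.

On the other hand, Z-groups suffice for the application to tori. They satisfy $H^3(D,\Z)=0$, and the norm-one torus of a Galois extension has weak approximation when this holds for all decomposition groups \cite[\S 11.6]{Vos}.
\end{rem}

\section{Construction of the extensions}\label{sec:construction}

\subsection{Conditions at finitely many places}

\begin{thm}\label{thm:approx}
Let $\Pi$ be a profinite group with the split embedding property, and let $\Delta_1,\dots,\Delta_r\le\Pi$ be of local type. Let $\theta$ be a weak solution of a finite embedding problem $(\Pi\to C_0,\ E_0\to C_0)$ with kernel $N$. Then there is a proper solution $\psi$ such that $\psi|_{\Delta_i}$ is $N$-conjugate to $\theta|_{\Delta_i}$ for every $i$.
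\end{thm}

\begin{proof}
For each $i$ with $|\Delta_i|>2$, choose $W_i$, $X_i$ and $H_i$ as in the definition of local type. Write $X_i=\langle x_i\rangle$ and $H_i=\langle x_i,y_i\rangle$. The group $H_i$ has only finitely many subgroups of index at most $2$, and none of them is procyclic. We can therefore choose an open normal subgroup $U\le\ker\theta$ of $\Pi$ such that the image of each $H_i$ in $C=\Pi/U$ has no cyclic subgroup of index at most $2$.

Put $E=E_0\times_{C_0}C$. The projection $\pi:E\to C$ has kernel $N$ and the section $s(c)=(\theta(c),c)$. Let $\alpha:\Gamma\to E$ be given by Proposition \ref{prop:force}. The embedding problem $(\Pi\to C,\ \pi\alpha)$ is split, so it has a proper solution $\Psi:\Pi\to\Gamma$.

For each $i$, either $\Psi(\Delta_i)$ has order at most $2$, or $(\Psi(\Delta_i),\Psi(W_i),\Psi(x_i),\Psi(y_i))$ is a frame. Hence $\alpha\Psi(\Delta_i)\le\nu_is(C)\nu_i^{-1}$ for some $\nu_i\in N$. An element of $\nu_is(C)\nu_i^{-1}$ is determined by its image in $C$, so
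\[
\alpha\Psi(\delta)=\nu_i\,s(\delta U)\,\nu_i^{-1}\qquad\text{for all }\delta\in\Delta_i .
\]
The composite of $\alpha\Psi$ with the surjection $E\to E_0$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
Suppose first that $G_k$ contains $\Z_\ell$ for some $\ell\neq\operatorname{char}k$. By Lemma \ref{lem:localtype}, the decomposition group $\Delta\le G_{k(t)}$ at $t=0$ is of local type. Let $L$ be the fixed field of $\ker\theta$, and let $\varphi:G_{k(t)}\to C_0=\Gal(L/k)$ be the restriction map. View $\theta$ as a homomorphism on $G_{k(t)}$. Then $(\theta,\varphi)$ is a weak solution of the embedding problem $(\varphi,\ G\times C_0\to C_0)$.

Theorem \ref{thm:approx} provides a proper solution $(\psi,\varphi)$ such that $\psi|_\Delta$ is conjugate to $\theta|_\Delta$. The fixed field $\Omega$ of $\ker\psi$ is a $G$-extension of $k(t)$ which is unramified at $t=0$, has specialisation $\theta$ there, and satisfies $\Omega\cap L(t)=k(t)$. The field of constants of $\Omega$ is Galois over $k$ and embeds in the residue field $L$. It therefore lies in $\Omega\cap L=k$. So $\Omega/k$ is regular.

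Suppose now that $G_k$ contains no such $\Z_\ell$. Then its Sylow $\ell$-subgroups are torsion groups for all $\ell\ne\operatorname{char}k$. By the Artin--Schreier theorem, $G_k$ is pro-$p$ if $\operatorname{char}k=p>0$, and pro-$2$ if $\operatorname{char}k=0$. A field whose absolute Galois group is pro-$p$ for some prime $p$ is ample \cite{Jar}, and over ample fields the conclusion is the theorem of Moret-Bailly \cite{MB}.
\end{proof}

\subsection{Conditions at the remaining places}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Enlarge $S$ to contain the infinite places and the places dividing $|G|$. Let $r\ge1$ and $n=|G|^r$. Apply Theorem \ref{thm:approx} to $G_k$, with $C_0=1$, with $E_0=\Gamma_n(G^r)$, with $\theta$ trivial, and with the decomposition groups at the places of $S$. We obtain a $\Gamma_n(G^r)$-extension of $k$ in which $S$ splits completely.

Its $G^r$-subextension is tame, because it is split at all places dividing $|G|$. By Proposition \ref{prop:sylow}, its decomposition groups are Z-groups, and they are cyclic if $k$ contains the stated roots of unity. We conclude by Remark \ref{rem:disjoint}.
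\end{proof}

\subsection{Choosing the specialisation}

Schinzel's hypothesis H states that finitely many irreducible polynomials in $\Z[u]$, with positive leading coefficients and whose product has no fixed prime divisor, take prime values simultaneously infinitely often.

Specialisation arguments for locally cyclic extensions, such as those of \cite{KK}, require the ramified primes to split in the residue extensions at the branch points. These extensions can be nonabelian. Proposition \ref{prop:sylow} replaces this requirement by a congruence.

\begin{prop}\label{prop:schinzel}
Let $k$ be a number field and $G$ a finite group, and put $\Gamma=\Gamma_{|G|}(G)$. Assume that there is a $k$-regular $\Gamma$-extension of $k(t)$ in which $t=0$ splits completely. If hypothesis H holds, then $G$ has infinitely many pairwise linearly disjoint, tame, locally cyclic realisations over $k$.
\end{prop}

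\begin{proof}
We may assume $G\ne1$. It suffices to find one such realisation that is linearly disjoint from a given finite Galois extension $L_0/k$.

Let $B\subset\mathbb{P}^1(\overline{\Q})$ be the set of all conjugates over $\Q$ of the branch points. Then $0\notin B$. After replacing $t$ by $t/(1-at)$, for a large integer $a$, we may assume that $B$ does not meet $[0,\infty]$. Let $f_1,\dots,f_h\in\Z[t]$ be irreducible polynomials such that $f=\prod f_i$ has $B$ as its set of roots. Choose a finite set $\Sigma$ of primes, containing the divisors of $|G|f(0)$, such that the cover extends to an \'etale $\Gamma$-cover over $\mathcal{O}_k[1/\Sigma][t,1/f]$.

Let $M$ be a product of high powers of the primes in $\Sigma$. We can arrange that $|G|f(0)$ divides $M$. By Krasner's lemma, we can also arrange that all places above $\Sigma$ split completely in the fibre at every $t_0\in M\Z$. The polynomials
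\[
g_i(s)=f_i(Ms)/f_i(0)\in\Z[s]
\]
satisfy $g_i(0)=1$ and $g_i\equiv1\pmod{|G|}$. They are irreducible. Their leading coefficients are positive, since they have no roots in $[0,\infty)$.

For each $g\in G$, choose a large prime $p_g\notin\Sigma$ which splits completely in $L_0/\Q$, and a place $v_g$ of $k$ above it. We take the $p_g$ to be distinct. By regularity and the Weil bound, a positive proportion of the classes $t_0\bmod p_g$ give $G$-specialisations with Frobenius conjugate to $g$ at $v_g$ (cf.~\cite[\S 3.2]{KK}). Choose such a class with $f(t_0)\not\equiv0\pmod{p_g}$. By the Chinese Remainder Theorem, all these conditions hold for $t_0=M(s_0+Qu)$, where $Q=\prod p_g$, the integer $s_0$ is suitably chosen, and $u\in\Z$ is arbitrary.

The product of the polynomials $g_i(s_0+Qu)$ has no fixed prime divisor. For the divisors of $Q$ this holds by construction. For any other prime $p$, choose $u$ with $s_0+Qu\equiv0\pmod p$. So by hypothesis H there is a $u>0$ for which all the values $g_i(s_0+Qu)$ are prime.

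Let $\rho:G_k\to\Gamma\to G$ be the specialisation at the corresponding $t_0$. The group $\rho(G_{L_0})$ meets every conjugacy class of $G$, so it equals $G$. A finite place ramified in $\rho$ lies above one of the primes $g_i(s_0+Qu)\equiv1\pmod{|G|}$. It is therefore tame, and Proposition \ref{prop:sylow}(c) shows that its decomposition group is cyclic.
\end{proof}

Theorem \ref{thm:BB}, applied to $\Gamma$ and the trivial homomorphism, supplies the regular extension required here. This proves Theorem \ref{thm:cyclic}.

\subsection{Changing the kernel}\label{sec:kernel}

Let $k$ be a number field. Let $\varphi:G_k\to G$ be an epimorphism, cutting out $L/k$, and let $E\to G$ be an epimorphism of finite groups with kernel $N$. Put
\[
\mathcal{H}(E)=H^2(E\times_GG_k,\ \overline{k}^\times).
\]
A local solution at $v$, that is, a lift $\psi_v:G_{k_v}\to E$ of $\varphi|_{G_{k_v}}$, pulls a class $\alpha\in\mathcal{H}(E)$ back to a class $\psi_v^*\alpha\in\Br k_v$.

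\begin{thm}[Demeio]\label{thm:demeio}
Assume that $N$ is solvable. There are a subgroup $\mathcal{H}_{\rm nr}\le\mathcal{H}(E)$ and a finite set $\Sigma$ of places with the following properties.
\begin{enumerate}[(a)]
\item For $\alpha\in\mathcal{H}_{\rm nr}$ and $v\notin\Sigma$, the class $\psi_v^*\alpha$ does not depend on the local solution $\psi_v$. It is zero for almost all $v$.
\item Let $(\psi_v)_v$ be a family of local solutions with $\sum_v\inv_v\psi_v^*\alpha=0$ for all $\alpha\in\mathcal{H}_{\rm nr}$. Then for every finite set $S$ of places there is a weak solution $G_k\to E$ which is $N$-conjugate to $\psi_v$ at each $v\in S$.
\end{enumerate}
\end{thm}

This is a translation of \cite[Theorem 1.1]{Dem}. That theorem says that on a homogeneous space of $\SL_d$ with finite solvable geometric stabilisers, the rational points are dense among the families of local points orthogonal to the unramified Brauer group. To apply it, embed $E$ in $\SL_d(k)$ and take $Y=(\SL_d\times\operatorname{Spec}L)/E$. Over $k$ and over each $k_v$, the orbits of $\SL_d$ on the points of $Y$ correspond to the $N$-conjugacy classes of weak solutions \cite[\S 9]{PS}. The local orbits are open. The cover $\SL_{d,\overline{k}}\to Y$ is Galois with group $E\times_GG_k$, and $\SL_{d,\overline k}$ has only constant units and trivial Picard and Brauer groups. So the Hochschild--Serre spectral sequence gives $\Br Y=\mathcal{H}(E)$. We take for $\mathcal{H}_{\rm nr}$ the unramified Brauer group of $Y$. It is finite modulo constant classes, which gives (a).

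\begin{thm}\label{thm:solv}
Let $k$ be a number field, and let $E\to G$ be an epimorphism of finite groups with solvable kernel $N$. There is an integer $n$ with the following property. If an epimorphism $\varphi:G_k\to G$ lifts to a tamely ramified homomorphism $G_k\to\Gamma_n(G)$, then it lifts to a tamely ramified epimorphism $G_k\to E$.
\end{thm}

\begin{proof}
Write $G=F/R$ as in Section \ref{subsec:relation}, and lift $F\to G$ to a homomorphism $F\to E$. The group $H^2(N,\Q/\Z)$ is finite, and $H^2(R,\Q/\Z)=0$. So $F\to E$ factors through a finite quotient $E'=F/R_1$ such that, with $N'=R/R_1$, the map
\begin{equation}\label{eq:zero}
H^2(N,\Q/\Z)\to H^2(N',\Q/\Z)\quad\text{is zero.}
\end{equation}
Put $M=(N')^{ab}$, $E''=E'/[N',N']$ and $m=|E|\,|E'|$. Then $E''$ is a quotient of $\Gamma_m$. For a finite place $v\mid m$ with residue field of order $q$, let $b_v=|G|(q^{|G|}-1)$. For an infinite place $v$, let $b_v=2$. We take for $n$ a common multiple of $m^2$ and of all the numbers $mb_v$.

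Let $\theta:G_k\to\Gamma_n$ be a tame lift of $\varphi$, and let $\theta''$ be its composite with $\Gamma_n\to E''$. If $\psi_v$ is a local solution with values in $E'$, its image in $E''$ differs from $\theta''$ by a class $\delta(\psi_v)\in H^1(k_v,M)$. We will choose the $\psi_v$ so that their composites with $E'\to E$ satisfy the condition of Theorem \ref{thm:demeio}(b).

\medskip
\textit{Step 1: a formula for the invariants.}
Let $\alpha\in\mathcal{H}_{\rm nr}$, and put $M^\vee=\Hom(M,\overline{k}^\times)$. By \eqref{eq:zero}, the pullback $\alpha'\in\mathcal{H}(E')$ of $\alpha$ vanishes on $N'$. By the Hochschild--Serre spectral sequence, $\alpha'$ is then determined modulo $\Br k$ by a class in $H^1(k,M^\vee)$.

The section $\theta''$ identifies $E''\times_GG_k$ with $M\rtimes G_k$, on which the projection $u$ to $M$ is a $1$-cocycle. For $c\in H^1(k,M^\vee)$, the class $u\cup c\in\mathcal{H}(E'')$ vanishes on $M$ and gives the class $\pm c$ in the spectral sequence. Hence $\alpha'=a+u\cup c$ for some $a\in\Br k$ and $c\in H^1(k,M^\vee)$. It follows that
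\begin{equation}\label{eq:inv}
\inv_v\psi_v^*\alpha'=\inv_va+\langle\delta(\psi_v),c\rangle_v ,
\end{equation}
where $\langle\ ,\ \rangle_v$ is the pairing of local Tate duality.

\medskip
\textit{Step 2: a field which splits $c$.}
Let $\ell^e$ be the exact power of a prime $\ell$ dividing $m$. We claim that the $\ell$-part $c_\ell$ of $c$ vanishes over $L(\mu_{\ell^e})$.

Let $v\notin\Sigma$ be a finite place, not dividing $m$, which splits completely in $L(\mu_{\ell^e})$ and at which $c$ is unramified. For every $\ell$-element $\nu\in N'$, there is a local solution $G_{k_v}\to\langle\nu\rangle$ sending a generator of tame inertia to $\nu$. Compare it with the trivial local solution, using \eqref{eq:inv} and Theorem \ref{thm:demeio}(a). This shows that $c_\ell$ is orthogonal at $v$ to a set of classes generating $H^1(k_v,M_\ell)$ modulo unramified classes. Since $c_\ell$ is unramified at $v$, it is also orthogonal to the unramified classes, so it vanishes at $v$.

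The restriction of $c_\ell$ to $L(\mu_{\ell^e})$ is a homomorphism, and the claim now follows from Chebotarev's theorem.

\medskip
\textit{Step 3: infinite places and places dividing $m$.}
Let $x\in\Gamma_n$ be the image under $\theta$ of a generator of inertia at $v$. If $v$ is infinite, then $x^2=1$. If $v$ is finite, then $yxy^{-1}=x^q$, where $y$ is the image of a Frobenius element. The elements $x^{|G|}$ and $y^{|G|}$ lie in the abelian group $R^{ab}/n$ and therefore commute. In both cases we get $x^{b_v}=1$.

By Lemma \ref{lem:relation}(b), $\theta''$ is unramified at $v$, and trivial at $v$ if $v$ is infinite. So its restriction to $G_{k_v}$ lifts to an unramified $\psi_v$ with values in $E'$. For this choice, $\delta(\psi_v)=0$.

\medskip
\textit{Step 4: the other places.}
Let $v\nmid m$ be finite, and let $w$ be a place of $L$ above $v$. By Proposition \ref{prop:sylow}, $D=\varphi(G_{k_v})$ is a Z-group. Let $\tilde D$, $r$, $K$ and $J$ be as in Lemma \ref{lem:retract}. The retraction $r$ induces a map $F_D/[R,R]R^n\to\tilde D/K^n$ with kernel $J/n$. Composing it with $\theta$ gives a homomorphism $G_{k_v}\to\tilde D/K^n$.

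Since $K^n\le R_1$, the inclusion $\tilde D\le F$ induces maps from $\tilde D/K^n$ to both $E'$ and $\Gamma_n$. The first gives our local solution $\psi_v$. The second gives a lift of $\varphi|_{G_{k_v}}$ which differs from $\theta$ by a cocycle with values in $J/n$. Thus $\delta(\psi_v)$ comes from $H^1(k_v,J/n)$.

The module $J/n$ is a direct summand of a free $(\Z/n)[D]$-module. By Shapiro's lemma, every class in $H^1(k_v,J/n)$ is therefore a corestriction from $L_w$. So there is a homomorphism $\eta:G_{L_w}\to R^{ab}/n$, with composite $\bar\eta:G_{L_w}\to M$, such that
\[
\langle\delta(\psi_v),c\rangle_v=\langle\bar\eta,c\rangle_w .
\]
We show that the right-hand side vanishes, one prime $\ell\mid m$ at a time. By Step 2, $c_\ell$ is unramified over $L_w$. If $\bar\eta_\ell$ is unramified too, the pairing is zero. Otherwise $\eta_\ell$ sends a generator of tame inertia to an element which is not a multiple of $m$. As $m^2\mid n$, the order of this element is divisible by $\ell^e$. A tame abelian extension of $L_w$ with ramification index divisible by $\ell^e$ exists only if $\mu_{\ell^e}\subset L_w$. But then $c_\ell$ vanishes over $L_w$, by Step 2.

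\medskip
\textit{Step 5: conclusion.}
The solutions $\psi_v$ chosen in Steps 3 and 4 do not depend on $\alpha$. By \eqref{eq:inv} and the reciprocity law, their composites with $E'\to E$ satisfy $\sum_v\inv_v\psi_v^*\alpha=0$ for all $\alpha\in\mathcal{H}_{\rm nr}$.

For each $\nu\in N$, choose a different finite place $v_\nu\notin\Sigma$ which does not divide $m$ and splits completely in $L$. Replace the local solution at $v_\nu$ by the unramified one sending Frobenius to $\nu$. This does not change the sums. Now apply Theorem \ref{thm:demeio}(b), with $S$ consisting of the $v_\nu$ and the places dividing $m$.

The resulting weak solution is unramified at the places dividing $|E|$, so it is tame. The intersection of its image with $N$ meets every conjugacy class of $N$, so it equals $N$. Since the image also maps onto $G$, the solution is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
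Assume (i). Let $E$ be a finite group, and let $G$ be its quotient by its solvable radical. For every $n$, the solvable radical of $\Gamma_n(G)$ is the abelian group $R^{ab}/n$. So $\Gamma_n(G)$ has a tame realisation, and Theorem \ref{thm:solv} gives one of $E$. This proves (ii).

Assume (ii). For $n=|G|^r$, the groups $\Gamma_n(G^r)$ have tame realisations. Proposition \ref{prop:sylow}(b) and Remark \ref{rem:disjoint} then give (iii). Clearly (iii) implies (i).

Finally, put $k'=k(\mu_{|G|})$ and assume (ii). By Remark \ref{rem:disjoint}, each group $\Gamma_n(G^r)$ has a tame realisation over $k$ which is linearly disjoint from $k'$, and hence a tame realisation over $k'$. By Proposition \ref{prop:sylow}(c), its $G^r$-subextension is locally cyclic. Applying Remark \ref{rem:disjoint} over $k'$ completes the proof.
\end{proof}

\end{document}
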